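\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\newcommand{\matr}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}

\title{The Farey map and the matching intervals of $\alpha$-continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carminati and Tiozzo that the maximal
quadratic intervals cover almost all of $(0,1]$, and that on each of them the
$\alpha$-continued fraction transformations satisfy a matching condition and have
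monotone entropy. Modulo $1$, the orbits of $\alpha$ and $\alpha-1$ share out the
Farey orbit of $\alpha$ between them, and they merge once that orbit falls
below~$\alpha$.
\end{abstract}

\section{Introduction}

The bifurcations of a family of maps can sometimes be read from the orbits of a
single map. Kneading theory, for instance, describes the whole real quadratic
family in terms of the tent map.

In this paper we let the Farey map play that role for the $\alpha$-continued
fraction transformations $T_\alpha$, $0<\alpha\le1$, of Nakada \cite{Na}. The
entropy $h(T_\alpha)$ depends on $\alpha$ in an intricate way \cite{LM}. Nakada and
Natsui \cite{NN} found that it is locally monotone where the orbits of $\alpha$ and
$\alpha-1$ meet, subject to three conditions which we recall in the appendix. They
called for the following statement about the \emph{matching set} of such parameters.

\begin{conjecture}\label{conj}
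Almost every $\alpha\in(0,1]$ belongs to the matching set.
\end{conjecture}

Carminati and Tiozzo \cite{CT} proved the conjecture by means of the following
construction.
\begin{enumerate}
\item A rational $r\in(0,1)$ has one expansion $[0;A^+]$ of even length and one
expansion $[0;A^-]$ of odd length. Its \emph{quadratic interval} is
\[ I_r:=\big([0;\overline{A^-}],\,[0;\overline{A^+}]\big), \]
where the bar denotes periodic repetition. If $A^+=(a_1,\dots,a_j)$, the
\emph{exponents} of $r$ are
\[ N:=\sum_{i\text{ even}}a_i,\qquad M:=\sum_{i\text{ odd}}a_i . \]
The number $r=1$ has only the expansion $[0;1]$. One sets
$I_1:=([0;\overline 1],1]$ and $(N,M):=(1,0)$.
\item A quadratic interval is \emph{maximal} if no other one contains it properly.
The union of all quadratic intervals is denoted by $\MM$.
\end{enumerate}
Their main results are the next two theorems, together with a matrix form of
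matching (Theorem~\ref{alg} below).

\begin{theorem}\label{first}
The set $\MM$ is the disjoint union of the maximal quadratic intervals. The set
$(0,1]\setminus\MM$ has Lebesgue measure $0$ and Hausdorff dimension $1$.
\end{theorem}

\begin{theorem}\label{second}
Let $I_r$ be maximal and let $(N,M)$ be the exponents of $r$. Then
\begin{equation}\label{match}
T_\alpha^{N+1}(\alpha)=T_\alpha^{M+1}(\alpha-1)\qquad\text{for all }\alpha\in I_r .
\end{equation}
On the whole of $I_r$, the function $\alpha\mapsto h(T_\alpha)$ is strictly
increasing if $N<M$, constant if $N=M$, and strictly decreasing if $N>M$.
\end{theorem}

The proof in \cite{CT} develops a calculus of periodic strings, which is used first
to decide how quadratic intervals overlap and then to bound the orbits of $\alpha$
and $\alpha-1$. For the entropy it refers to the argument of \cite{NN}. Kraaikamp,
Schmidt and Steiner \cite{KSS} gave a second proof, using characteristic sequences
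of by-excess expansions and a description of the natural extension of $T_\alpha$.

We prove all these results from two lemmas, without comparing strings or describing
natural extensions. In section~\ref{quad} we observe that the first time at which
the Farey orbit of $\alpha$ falls below $\alpha$ is locally constant
(Lemma~\ref{local}). This identifies the maximal intervals. In section~\ref{acf} one
induction shows how two $T_\alpha$-orbits share out a Farey orbit
(Lemma~\ref{share}). This gives matching and the exponents. It also shows that nearby
maps $T_\alpha$ have a common first return map, which gives the statement on
entropy. Conjecture~\ref{conj} is deduced in the appendix. From the literature we
use only two classical theorems on bounded partial quotients, the basic properties
of the invariant measure of $T_\alpha$, and the formulas of Kac and Abramov.

\medskip
Several ingredients have earlier sources. The description of $(0,1]\setminus\MM$ by
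the Farey map is due to Bonanno, Carminati, Isola and Tiozzo \cite{BCIT}, who derive
it from the results of \cite{CT}. Here it is proved directly, and those results are
derived from it. The measure and dimension argument of subsection~\ref{dim} is that
of \cite{CT}. The lists of orbit points which Lemma~\ref{share} produces appear in
\cite{CT}, and in terms of digits in \cite{KSS}. Their pattern is the classical
duality of negative continued fractions \cite{Ri}. Carminati, Langeveld and Steiner
\cite{CLS} treat the Tanaka--Ito maps by propagating relations along the two orbits,
and they exclude equalities by an argument akin to Lemma~\ref{local}. Dajani,
Kraaikamp and Sanderson \cite{DKS} obtain the natural extension of $T_\alpha$ by
inducing that of the Farey map. Finally, the entropy formula \eqref{ratio} comes
from \cite{NN}, and return times and Abramov's formula have been used for such
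comparisons in \cite{KSS,CIT,BCMP}. Our contribution is the reduction of the whole
proof to the two lemmas.

\section{Quadratic intervals and the Farey map}\label{quad}

The \emph{Farey map} is the continuous map $F:[0,1]\to[0,1]$ given by
$F(x)=x/(1-x)$ for $x\le1/2$ and $F(x)=(1-x)/x$ for $x\ge1/2$. Its inverse branches
are
\[ L(y)=\frac{y}{1+y},\qquad R(y)=\frac1{1+y}=1-L(y). \]

\subsection{Half-intervals}

For a nonempty string $A=(a_1,\dots,a_j)$ of positive integers, put
$\|A\|:=a_1+\dots+a_j$. Since $L^{a-1}R(y)=1/(a+y)$, the map
\[ \varphi_A(y):=[0;a_1,\dots,a_j+y]=L^{a_1-1}R\cdots L^{a_j-1}R\,(y),
   \qquad y\in[0,1], \]
is an inverse branch of $F^{\|A\|}$. It is increasing for even $j$ and decreasing
for odd $j$. Its only fixed point is $\xi_A:=[0;\overline A]\in(0,1)$, so
$y<\varphi_A(y)$ if and only if $y<\xi_A$. Therefore
\[ H_A:=\{\varphi_A(y):\ y\in[0,1],\ y<\varphi_A(y)\}=\varphi_A\big([0,\xi_A)\big) \]
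is the interval from $[0;A]$ (included) to $\xi_A$ (excluded). Thus $I_r$ is the
union of the $H_A$, where $A$ runs over the expansions of $r$. These expansions have
the same sum, which we call $\|r\|$, and
\begin{equation}\label{below}
F^{\|r\|}(x)<x\ \text{ for }x\in I_r,\qquad
F^{\|r\|}(\xi_A)=\xi_A\ \text{ if }r=[0;A].
\end{equation}

Moreover $r$ is the only zero of $F^{\|r\|}$ in $I_r$. It follows that $I_r$
determines $r$: if $I_s=I_r$ and, say, $\|s\|\le\|r\|$, then $F^{\|r\|}(s)=0$, so
$s=r$.

\subsection{Maximal intervals}

\begin{definition}
The \emph{descent time} of $\alpha\in(0,1]$ is
\[ d(\alpha):=\inf\{k\ge1:\ F^k(\alpha)<\alpha\}\in\{1,2,\dots,\infty\}. \]
\end{definition}

\begin{lemma}\label{local}
If $d(\gamma)=n<\infty$, then $\gamma$ lies in an interval $U$, open in $(0,1]$,
such that for all $u,v\in U$
\[ F^n(u)<v\qquad\text{and}\qquad F^k(u)>v\quad(0<k<n). \]
In particular $d=n$ on $U$.
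\end{lemma}

\begin{proof}
If $F^k(\gamma)=\gamma$ with $0<k<n$, then
$F^{n-k}(\gamma)=F^n(\gamma)<\gamma$, against the minimality of $n$. So the strict
inequalities hold for $u=v=\gamma$, and they persist by continuity.
\end{proof}

\begin{proposition}\label{components}
We have $\MM=\{\alpha: d(\alpha)<\infty\}$. The connected components of this set are
the maximal quadratic intervals, and $d=\|r\|$ on a maximal interval $I_r$.
\end{proposition}

\begin{proof}
By \eqref{below}, every quadratic interval lies in a component of $\{d<\infty\}$. It
therefore suffices to show that each component $C$ is a quadratic interval $I_r$ on
which $d=\|r\|$.

By Lemma~\ref{local}, $d$ has a constant value $n$ on $C$. Take $\alpha\in C$. We
have $F^n(\alpha)<\alpha\le F^{n-1}(\alpha)$, while $F(x)\ge x$ on $[0,1/2]$. Hence
$F^{n-1}(\alpha)=R(F^n(\alpha))$. Following the orbit back to $\alpha$, we get
$\alpha=\varphi_A(F^n(\alpha))$ for a string $A$ with $\|A\|=n$. So
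$\alpha\in H_A\subseteq I_r$, where $r=[0;A]$, and consequently $I_r\subseteq C$. By
\eqref{below}, the quadratic surds which bound $I_r$ are fixed by $F^n$, so they are
not in $C$. Thus $C=I_r$.
\end{proof}

\subsection{Measure and dimension}\label{dim}

Let $C_K$ be the set of irrationals in $(0,1)$ whose partial quotients are all at
most $K$. Each $C_K$ has Lebesgue measure zero \cite[Theorem 29]{Kh}, and
$\dim_H C_K\to1$ as $K\to\infty$ \cite{Ja}. Recall that $F$ lowers the first partial
quotient of an irrational by one, or deletes it if it equals $1$.

\begin{proof}[Proof of Theorem~\ref{first}]
The first assertion is part of Proposition~\ref{components}. Suppose that
$d(\alpha)=\infty$. The Farey orbit of $\alpha$ avoids $0$, so
$\alpha=[0;a_1,a_2,\dots]$ is irrational. Each tail $[0;a_i,a_{i+1},\dots]$ lies on
that orbit and is thus at least $\alpha$, so $a_i\le1/\alpha$. Hence
$(0,1]\setminus\MM$ is contained in the null set $\bigcup_K C_K$.

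Next let $\alpha=1/(K+1+y)$ with $y\in C_K$. For $k\ge1$ the first partial quotient
of $F^k(\alpha)$ is at most $K$, so $F^k(\alpha)>1/(K+1)>\alpha$. Hence
$(0,1]\setminus\MM$ contains a bi-Lipschitz copy of every $C_K$, and has
dimension~$1$.
\end{proof}

\section{Matching and entropy of $\alpha$-continued fractions}\label{acf}

\subsection{The matching condition}

The map $T_\alpha:[\alpha-1,\alpha]\to[\alpha-1,\alpha)$ is defined by
$T_\alpha(0)=0$ and
\[ T_\alpha(x)=\frac1{|x|}-c_\alpha(x),\qquad
   c_\alpha(x):=\Big\lfloor\frac1{|x|}+1-\alpha\Big\rfloor\qquad(x\ne0). \]
Suppose that $T_\alpha^i(x)\neq0$ for $0\le i<k$. Let $\epsilon_i$ be its sign, put
$c_i:=c_\alpha(T_\alpha^i(x))$, and set
\[ B_{\alpha,k}(x):=\matr{0}{\epsilon_0}{1}{c_0}\cdots
   \matr{0}{\epsilon_{k-1}}{1}{c_{k-1}}\in GL(2,\ZZ), \]
the empty product being the identity. As a M\"obius map, this matrix sends
$T_\alpha^k(x)$ to $x$.

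Its lower right entry $\delta_k$ is positive. Indeed
$\delta_{i+1}=c_i\delta_i+\epsilon_i\delta_{i-1}$, with $\delta_{-1}=0$ and
$\delta_0=1$. We always have $c_i\ge1$, and $c_i\ge2$ if $\epsilon_i=-1$, because
$1/(1-\alpha)\ge1+\alpha$. So $\delta_{i+1}\ge\delta_i$ by induction.

We shall prove \eqref{match} together with the \emph{algebraic matching condition}
of \cite[Theorem 3.1]{CT}.

\begin{theorem}\label{alg}
Let $I_r$ be maximal and let $(N,M)$ be the exponents of $r$. For every
$\alpha\in I_r$,
\begin{equation}\label{algeq}
B_{\alpha,N}(\alpha)=\matr1101 B_{\alpha,M}(\alpha-1)\matr{-1}011 .
\end{equation}
\end{theorem}

\subsection{Two orbits in one}

We pass to the circle $\mathbb R/\ZZ$ and write $\equiv$ for equality modulo $1$.
Let $G:[0,1]\to\mathbb R/\ZZ$ be the Gauss map, that is $G(z)\equiv1/z$ for $z>0$
and $G(0)\equiv0$. Reduction modulo $1$ identifies $[\alpha-1,\alpha)$ with the
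circle, and turns $T_\alpha$ into
\[ S_\alpha(z):=\begin{cases}G(z)&\text{if }0\le z<\alpha,\\
   G(1-z)&\text{if }\alpha\le z\le1.\end{cases} \]
(The values at $z=0$ and $z=1$ agree.) The orbits that interest us start with
$T_\alpha(\alpha)\equiv G(\alpha)$ and $T_\alpha(\alpha-1)\equiv G(1-\alpha)$.

For $w\in[0,1]$ we have $G(R(w))\equiv w$ and $G(L(w))\equiv G(w)$. Since $L+R=1$,
this gives
\begin{equation}\label{key}
\begin{array}{lll}
z=L(w):\quad & G(1-z)\equiv w, & G(z)\equiv G(w);\\[3pt]
z=R(w):\quad & G(1-z)\equiv G(w),\quad & G(z)\equiv w.
\end{array}
\end{equation}

Let $A=(a_1,\dots,a_j)$ be either expansion of $r$, and let $n=\|r\|$. Cut the list
$0,1,\dots,n$ into consecutive blocks of lengths $a_1,\dots,a_j,1$. Denote by
\[ 0=l_0<l_1<\dots<l_M\qquad\text{and}\qquad k_1<\dots<k_N \]
the members of the odd-numbered and of the even-numbered blocks, respectively. The
numbers $N$ and $M$ so defined are the exponents of $r$. This is clear if $j$ is
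even or $r=1$. For the remaining case, note that replacing the lengths
$(\dots,a,1)$ by $(\dots,a-1,1,1)$ changes neither count. Since the last block is
$\{n\}$, we have $\{k_N,l_M\}=\{n-1,n\}$.

\begin{lemma}\label{share}
Let $u\in H_A$ and $z_k:=F^k(u)$. Let $\alpha\in(0,1]$ satisfy $z_n<\alpha$ and
$z_k\ge\alpha$ for $0<k<n$. Consider the two orbits
\[ p_i:=S_\alpha^{i-1}(G(u)),\qquad q_i:=S_\alpha^{i-1}(G(1-u))\qquad(i\ge1). \]
Then
\[ p_i\equiv z_{k_i}\ \ (1\le i\le N),\qquad q_i\equiv z_{l_i}\ \ (1\le i\le M),
   \qquad p_{N+1}\equiv q_{M+1}\equiv G(z_n). \]
\end{lemma}

\begin{proof}
Place a token $P$ at $p_1$ and a token $Q$ at $q_1$. Say that $P$ owns the indices
$k_i$ and that $Q$ owns the indices $l_i$. At step $k=1,\dots,n$ we move the owner
of $k$ by $S_\alpha$ and leave the other token where it is. We claim that, for
$0\le k<n$,
\begin{center}
\emph{after $k$ steps the owner of $k$ is at $G(1-z_k)$ and the other token is at
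$G(z_k)$.}
\end{center}
This is true for $k=0$. Assume it for some $k<n$. By the definition of $\varphi_A$,
we have $z_k=L(z_{k+1})$ if $k$ and $k+1$ have the same owner, and $z_k=R(z_{k+1})$
otherwise. In both cases \eqref{key} says that the owner of $k+1$ is at $z_{k+1}$
and that the other token is at $G(z_{k+1})$.

If $k+1<n$, then $z_{k+1}\ge\alpha$. The next step takes the owner to
$G(1-z_{k+1})$, which proves the claim. If $k+1=n$, then $z_n<\alpha$. The next step
takes the owner to $G(z_n)$, where the other token already is.

Altogether $P$ has made $N$ moves, from the points $z_{k_i}$, and $Q$ has made $M$
moves, from the points $z_{l_i}$ with $i\ge1$. This is the statement of the lemma.
\end{proof}

\begin{example}
Take $A=(2,1)$, so that $r=1/3$ and the blocks are $\{0,1\},\{2\},\{3\}$. For
$u=\alpha=\frac{16}{45}$ the Farey orbit begins with
$\frac{16}{45},\frac{16}{29},\frac{13}{16},\frac3{13}$, and $T_\alpha$ acts by
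\[ \alpha\mapsto\tfrac{13}{16}-1\mapsto\tfrac13,\qquad\qquad
   \alpha-1\mapsto\tfrac{16}{29}-1\mapsto\tfrac3{13}\mapsto\tfrac13 . \]
\end{example}

\begin{proof}[Proof of \eqref{match} and of Theorem~\ref{alg}]
Let $A$ be an expansion of $r$, and let $\alpha\in H_A$. By
Proposition~\ref{components} we have $d(\alpha)=n$, so Lemma~\ref{share} applies
with $u=\alpha$. For $i\ge1$, the points $T_\alpha^i(\alpha)$ and
$T_\alpha^i(\alpha-1)$ are the representatives of $p_i$ and $q_i$ in
$[\alpha-1,\alpha)$. This proves \eqref{match}.

The representative of $z_k$ is $x_k:=z_k-1$ for $0\le k<n$, and that of $z_n$ is
$x_n:=z_n$. Hence
\begin{equation}\label{orbits}
T_\alpha^i(\alpha)=x_{k_i}\ \ (1\le i\le N),\qquad
T_\alpha^i(\alpha-1)=x_{l_i}\ \ (0\le i\le M).
\end{equation}
Each $x_k$ is a continuous function of $\alpha\in H_A$. For $k<n-1$ it does not
vanish, since $z_k=1$ would give $z_{k+1}=0<\alpha$. So the two matrices $B$ in
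\eqref{algeq} are defined. The signs and the digits $1/|x|-T_\alpha(x)$ which occur
in them are continuous integer-valued functions of $\alpha$. Both sides of
\eqref{algeq} are therefore constant on $H_A$.

The last matrix in \eqref{algeq} acts as the involution $y\mapsto-y/(1+y)$. As
$z_{n-1}=R(z_n)$, it exchanges $x_{n-1}$ and $x_n$, and these two points are
$T_\alpha^N(\alpha)$ and $T_\alpha^M(\alpha-1)$ in some order. So both sides of
\eqref{algeq} send $T_\alpha^N(\alpha)$ to $\alpha$, for every $\alpha\in H_A$. The
inverse M\"obius maps thus agree on an interval, and the two sides are equal up to
sign. Their lower right entries are those of $B_{\alpha,N}(\alpha)$ and
$B_{\alpha,M}(\alpha-1)$, which are positive. So the sign is $+$.
\end{proof}

\subsection{Monotonicity of the entropy}

We use two standard facts.
\begin{itemize}
\item[(a)] For each $\alpha\in(0,1]$, the map $T_\alpha$ has a unique absolutely
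continuous invariant probability measure $\mu_\alpha$. It is ergodic and equivalent
to Lebesgue measure. Its entropy $h(T_\alpha)=-2\int\log|x|\,d\mu_\alpha$ is
positive and finite \cite[\S\S1--2]{LM}.
\item[(b)] Let $S$ be an ergodic measure-preserving map of a standard probability
space $(X,\mu)$, and let $\mu(J)>0$. The first return map $\Phi$ of $S$ to $J$
preserves $\nu:=\mu|_J/\mu(J)$ and is ergodic. The return time $\tau$ and the entropy
satisfy $\int\tau\,d\nu=1/\mu(J)$ \cite{Ka} and $h(\Phi,\nu)=h(S,\mu)/\mu(J)$
\cite{Ab}.
\end{itemize}

\begin{proposition}\label{entropy}
Let $I_r$ be maximal and let $(N,M)$ be the exponents of $r$. Every $\gamma\in I_r$
has a neighbourhood $U\subseteq I_r$ such that, for all $\alpha<\beta$ in $U$,
\begin{equation}\label{ratio}
\frac{h(T_\alpha)}{h(T_\beta)}=1+(N-M)\,\mu_\alpha\big([\alpha-1,\beta-1)\big).
\end{equation}
\end{proposition}

\begin{proof}
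Take $U$ from Lemma~\ref{local}. By Proposition~\ref{components}, $U\subseteq I_r$
and $n=\|r\|$. We regard $\mu_\alpha$, $\mu_\beta$ and $J:=[\alpha,\beta)$ as living
on the circle. The maps $S_\alpha$ and $S_\beta$ agree outside $J$, while
\[ S_\beta(u)=G(u),\qquad S_\alpha(u)=G(1-u)\qquad(u\in J). \]

Let $u\in J$. It lies in $H_A$ for an expansion $A$ of $r$. By the choice of $U$,
Lemma~\ref{share} applies to $u$ and $\alpha$, and none of $z_1,\dots,z_n$ lies in
$J$. So the $S_\beta$-orbit of $u$ begins with $u,p_1,\dots,p_{N+1}$, and its
$S_\alpha$-orbit begins with $u,q_1,\dots,q_{M+1}$. Both reach the point $G(z_n)$
without an earlier return to $J$. From there on they coincide until they are in $J$.
Consequently $S_\alpha$ and $S_\beta$ have the same first return map $\Phi$ on $J$,
and their return times satisfy
\[ \tau_\beta=\tau_\alpha+N-M . \]

The normalized restrictions of $\mu_\alpha$ and $\mu_\beta$ to $J$ are equivalent
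to each other, and both are invariant and ergodic for $\Phi$. They are therefore the
same measure $\nu$. Now (b) gives
\[ \frac1{\mu_\beta(J)}=\frac1{\mu_\alpha(J)}+N-M,\qquad\qquad
   \frac{h(T_\alpha)}{\mu_\alpha(J)}=h(\Phi,\nu)=\frac{h(T_\beta)}{\mu_\beta(J)}, \]
and \eqref{ratio} follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{second}]
By (a) and \eqref{ratio}, the difference $h(T_\beta)-h(T_\alpha)$ has the sign of
$M-N$ whenever $\alpha<\beta$ lie in one of the neighbourhoods $U$. Any compact
subinterval of $I_r$ can be cut into finitely many closed intervals, each contained
in such a neighbourhood. So the same holds for all $\alpha<\beta$ in $I_r$.
\end{proof}

\appendix
\section{The conditions of Nakada and Natsui}

The matching set of Conjecture~\ref{conj} consists of the $\alpha$ for which there
are integers $s,t\ge1$ with the following properties (see \cite{NN} and the appendix
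of \cite{CT}):
\begin{itemize}
\item[(c-1)] $T_\alpha^i(\alpha)\ne T_\alpha^j(\alpha-1)$ whenever $0\le i<s$ and
$0\le j<t$;
\item[(c-2)] $B_{\alpha,s}(\alpha)=
\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)B_{\alpha,t}(\alpha-1)$;
\item[(c-3)] $T_\alpha^{s}(\alpha)\notin\{\alpha,\alpha-1\}$.
\end{itemize}
The conjecture follows from Theorem~\ref{first} and the next proposition, whose
hypothesis excludes only countably many points of $\MM$.

\begin{proposition}
Let $I_r$ be maximal and let $(N,M)$ be the exponents of $r$. If $\alpha\in I_r$ is
neither rational nor quadratic, then \textup{(c-1)--(c-3)} hold with
$(s,t)=(N+1,M+1)$.
\end{proposition}

\begin{proof}
The only elements of $GL(2,\ZZ)$ which fix such an $\alpha$ are plus and minus the
identity. The same is true of each $z_k=F^k(\alpha)$, so the $z_k$ with $k\ge0$ are
distinct irrationals in $(0,1)$. Hence the points $x_0,\dots,x_n$ of \eqref{orbits}
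are distinct. They are also smaller than $\alpha$, and this gives (c-1).

By \eqref{match}, the two sides of (c-2) send the same point to $\alpha$. They are
therefore equal up to sign, and their lower right entries are positive. This gives
(c-2).

Finally, $T_\alpha^{N+1}(\alpha)\equiv G(z_n)\equiv z_m$ for some $m>n$, and
$z_m\not\equiv z_0=\alpha$. This gives (c-3).
\end{proof}

\end{document}
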